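\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{lem}{Lemma}

\def\Real{\mathbb{R}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\hol{\mathfrak{hol}}
\def\so{\mathfrak{so}}
\def\P{\mathcal{P}}
\def\d{\partial}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\spa}{span}

\title{Realizing the Lorentzian holonomy algebras\\ without computing curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galaev wrote down polynomial metrics realizing every weakly-irreducible not irreducible
Lorentzian holonomy algebra. We give a short proof of his theorem, for the same metrics and for all four types at once.
The quotient of the tangent bundle by the parallel isotropic line has an explicit frame that is parallel along a path
from the origin to each point. The holonomy algebra is therefore generated by the values of the connection form,
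and these are read off from the geodesic equations.
\end{abstract}

{\bf Mathematical subject codes:} 53C29, 53C50, 53B30

\section*{Introduction}

The theorems of Wu \cite{Wu} and Berger \cite{Ber} reduce the classification of Lorentzian holonomy algebras to
the subalgebras of $\so(1,n+1)$ that preserve an isotropic line but no proper nondegenerate subspace.
L.~B\'erard-Bergery and A.~Ikemakhen \cite{B-I} sorted these subalgebras into four types, each built on a subalgebra
$\h\subset\so(n)$, and found metrics for the first two types. T.~Leistner \cite{Le} showed that only
Riemannian holonomy algebras can occur as $\h$. The last step is due to A.~Galaev \cite{G}. Extending an example of
Ikemakhen \cite{Ik}, he proved that {\it every algebra left on the list is the holonomy algebra of an explicit polynomial metric on $\Real^{n+2}$}.

The proof in \cite{G} uses analyticity to express the holonomy algebra through all covariant derivatives of the curvature tensor,
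and controls these derivatives by two inductions. It also uses the Borel--Lichnerowicz decomposition of $\h$.
The simplest proof known to us is in Galaev's survey \cite[Section 7]{GS}. It specializes the metrics to those built from a single
weak-curvature tensor, whose image has to generate $\h$, and it works in a moving frame. It still goes through the curvature
tensor and its covariant derivatives.\footnote{The details of that section are recalled here from memory. Nothing below depends on them.}
Ya.~Baza\u\i kin \cite{Baz} obtained globally hyperbolic realizations, with some K\"ahler symmetric $\h$ excluded.
He computes the connection and curvature forms, checks type by type that they take values in the required algebra,
and applies the Ambrose--Singer theorem.

Here we prove the theorem of \cite{G}, for all of its metrics, directly from the definition of holonomy.
We exhibit a frame in which the holonomy algebra {\it equals} the algebra generated by the connection form.
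No component of the Lorentzian curvature is computed. There is no appeal to analyticity, no induction and
no decomposition of $\h$ into irreducible parts, and one formula covers the four types.

The metrics are Galaev's, and the two general tools are classical. Lemma \ref{gauge} is a form of the reduction theorem
\cite[Chapter II]{KN}, familiar from the radial gauge. Viewing the geodesics of such metrics, modulo the isotropic direction, as
motions of a charged particle goes back to Eisenhart \cite{Eis}; see also \cite{BM}. Our contribution is the frame of
Lemma \ref{form} and the resulting proof. As in \cite{G}, the results of \cite{B-I} and \cite{Le} supply the necessity part of the
classification (Theorem \ref{th2}). The realization theorem (Theorem \ref{th1}) does not depend on them.

\section{Preliminaries}

Let $\Real^{1,n+1}=\Real p\oplus\Real^n\oplus\Real q$. Here $\Real^n$ has the Euclidean product $\langle\,,\rangle$
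and an orthonormal basis $e_1,\dots,e_n$, while $p,q$ are isotropic, orthogonal to $\Real^n$, and have product $1$.
The stabilizer $\so(1,n+1)_{\Real p}$ of the line $\Real p$ consists of the triples $(a,A,X)\in\Real\oplus\so(n)\oplus\Real^n$, acting by
\begin{equation}\label{act}
p\mapsto ap,\qquad y\mapsto Ay+\langle X,y\rangle p\quad(y\in\Real^n),\qquad q\mapsto -X-aq .
\end{equation}
A triple can be recovered from its action modulo $p$. Thus {\it $\so(1,n+1)_{\Real p}$ acts faithfully on $\Real^{1,n+1}/\Real p$.}
The bracket is
\begin{equation}\label{br}
[(a,A,X),(b,B,Y)]=\big(0,\,[A,B],\,(a+A)Y-(b+B)X\big).
\end{equation}
We identify $X\in\Real^n$ with the triple $(0,0,X)$.

\begin{defin}
A subalgebra of $\so(1,n+1)$ is weakly-irreducible if it has no nondegenerate invariant subspace other than $0$ and $\Real^{1,n+1}$.
\end{defin}

To a subalgebra $\h\subset\so(n)$ one attaches the following subalgebras of $\so(1,n+1)_{\Real p}$, which are said to have {\it orthogonal part} $\h$.
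\begin{description}
\item[type 1.] $\g^{1,\h}=\{(a,A,X)\mid a\in\Real,\ A\in\h,\ X\in\Real^n\}$.
\item[type 2.] $\g^{2,\h}=\{(0,A,X)\mid A\in\h,\ X\in\Real^n\}$.
\item[type 3.] $\g^{3,\h,\varphi}=\{(\varphi(A),A,X)\mid A\in\h,\ X\in\Real^n\}$, for a non-zero linear map $\varphi:\h\to\Real$ vanishing on $[\h,\h]$.
\item[type 4.] $\g^{4,\h,m,\psi}=\{(0,A,X+\psi(A))\mid A\in\h,\ X\in\Real^m\}$, for a splitting $\Real^n=\Real^m\oplus\Real^{n-m}$ with $0<m<n$
and $\h\subset\so(m)$, and a linear surjection $\psi:\h\to\Real^{n-m}$ vanishing on $[\h,\h]$.
\end{description}

{\bf Theorem \cite{B-I}.} {\it Every weakly-irreducible not irreducible subalgebra of $\so(1,n+1)$ is conjugate to an algebra of one of these four types.}

\medskip
{\bf Theorem \cite{Le}.} {\it If such a subalgebra is the holonomy algebra of a Lorentzian manifold, then its orthogonal part is the holonomy algebra
of a Riemannian manifold.}

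\begin{defin}
The space $\P(\h)$ of weak-curvature tensors consists of the linear maps $P:\Real^n\to\h$ with
$\langle P(y)z,w\rangle+\langle P(z)w,y\rangle+\langle P(w)y,z\rangle=0$ for all $y,z,w\in\Real^n$.
\end{defin}

Since $P(z)$ is skew-symmetric, this condition can be written as
\begin{equation}\label{cyc}
\langle P(y)z-P(z)y,\,w\rangle=-\langle P(w)y,z\rangle .
\end{equation}
Put $E=\spa\{Ay\mid A\in\h,\ y\in\Real^n\}$. Its orthogonal complement $E^\perp\subset\Real^n$ is the space of vectors annihilated by $\h$.
For $w\in E^\perp$ the left side of \eqref{cyc} is zero, so
\begin{equation}\label{ker}
P(w)=0\qquad\text{for all }P\in\P(\h),\ w\in E^\perp .
\end{equation}

We need one well-known property of a Riemannian holonomy algebra $\h$: {\it it is spanned by the images of the elements of $\P(\h)$.}
Indeed, by \cite{AS} it is spanned by the values $R(y,z)$ of $\h$-valued algebraic curvature tensors $R$.
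For fixed $z$, pair symmetry and the first Bianchi identity say that $R(\,\cdot\,,z)\in\P(\h)$.

\section{Main results}

{\bf Constructions of the metrics.}
Let $\h\subset\so(n)$ be a Riemannian holonomy algebra. Take any $P_1,\dots,P_N\in\P(\h)$ whose images together generate $\h$ as a Lie algebra;
we have just seen that a basis of $\P(\h)$ will do. For $t\in\Real$ set
$$Q_t=\sum_{\alpha=1}^N\frac{t^{\alpha-1}}{(\alpha-1)!}\,P_\alpha\in\P(\h).$$
The $Q_t$ span the same space as the $P_\alpha$. Hence the operators $Q_t(x)$, with $t\in\Real$ and $x\in\Real^n$, generate $\h$.

On $\Real^{n+2}=\{(v,x,t)\mid v,t\in\Real,\ x\in\Real^n\}$ consider the Lorentzian metric
\begin{equation}\label{metric}
g=2\,dv\,dt+\langle dx,dx\rangle+2\langle u,dx\rangle\,dt+f\,dt^2,\qquad u=\tfrac23\,Q_t(x)x,
\end{equation}
where $f$ is a function with $f(0)=0$. At the origin we identify $\d_v,\d_{x^i},\d_t$ with $p,e_i,q$.
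For types 1, 2 and 3 put $m=n$. Then $E\subset\Real^m$ in every case, and we let $\pi$ be the orthogonal projection of $\Real^n$ onto $\Real^m\cap E^\perp$.

\begin{theorem}[Galaev \cite{G}]\label{th1}
For each function $f$ in the table, the metric \eqref{metric} has at the origin the holonomy algebra $\hol_0$ shown next to it.
$$\begin{array}{ccl}\hline
f&&\hol_0\\\hline
v^2+|\pi x|^2&&\g^{1,\h}\\
|\pi x|^2&&\g^{2,\h}\\
2v\,\varphi(Q_t(x))+|\pi x|^2&&\g^{3,\h,\varphi}\\
2\langle\psi(Q_t(x)),x\rangle+|\pi x|^2&&\g^{4,\h,m,\psi}\\\hline
\end{array}$$
\end{theorem}

With $v=x^0$, $t=x^{n+1}$ and $E=\Real^{n_0}$, these are exactly the metrics of \cite[Theorem 1]{G}, written without indices.

\begin{theorem}[\cite{B-I,Le,G}]\label{th2}
Up to conjugation, the weakly-irreducible not irreducible holonomy algebras of Lorentzian manifolds are precisely
the algebras of types 1--4 whose orthogonal part is a Riemannian holonomy algebra.
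\end{theorem}

Indeed, the two theorems quoted in Section 1 allow no other algebras, and Theorem \ref{th1} realizes each of these.

\medskip
{\bf Explanation of the idea of the proof.}
By faithfulness, nothing is lost if we compute the holonomy modulo $\d_v$. There the coordinate frame is already parallel along the $t$-axis.
Along the straight segments that leave the axis with $t$ constant, only $\d_t$ fails to be parallel, and subtracting $\frac34u$ from it removes the defect.
Any small path can then be closed up into a loop at the origin without changing its parallel transport matrix.
This turns the values of the connection form into elements of the holonomy algebra.

\medskip
{\bf Example.} Let $n=2$, $\h=\so(2)=\Real J$ with $Je_1=e_2$, and $Q_t(x)=x^1J$. For $c\neq0$ the metric
$$2\,dv\,dt+(dx^1)^2+(dx^2)^2+\tfrac43x^1(x^1dx^2-x^2dx^1)\,dt+2c\,vx^1dt^2$$
has the holonomy algebra $\g^{3,\so(2),\varphi}$ with $\varphi(J)=c$.

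\medskip
{\bf Proof of Theorem \ref{th1}.}
Put $\varepsilon=1$ for type 1 and $\varepsilon=0$ for the other types. Put $\varphi=0$ except for type 3, and $\psi=0$ except for type 4.
With $\sigma(A)=(\varphi(A),A,\psi(A))$, every row of the table reads
\begin{align}
f&=\varepsilon v^2+2v\,\varphi(Q_t(x))+2\langle\psi(Q_t(x)),x\rangle+|\pi x|^2,\label{f}\\
\g&=\Real(\varepsilon,0,0)+\sigma(\h)+\Real^m,\label{g}
\end{align}
and we must show that $\hol_0=\g$. The maps $\varphi,\psi$ vanish on $[\h,\h]$, at least one of them is zero, and $\h$ annihilates the image of $\psi$.
So by \eqref{br}, $\sigma$ is a homomorphism of Lie algebras.

\begin{lem}\label{gauge}
Let $\omega$ be the matrix-valued 1-form of a connection, with respect to a global frame of a vector bundle over $\Real^{n+2}$.
Suppose that each point can be joined to $0$ by a piecewise smooth path along which the frame is parallel.
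Then the holonomy algebra at $0$ is the Lie algebra generated by all values of $\omega$.
\end{lem}

{\it Proof.} Parallel transport along a path $\gamma|_{[0,s]}$ has the matrix $T(s)$ determined by $\dot T=-\omega(\dot\gamma)T$, $T(0)=1$.
Thus $T(s)$ stays in the connected Lie group whose algebra is generated by the values of $\omega$. This gives one inclusion.

Conversely, let $\gamma$ be any smooth path. Join both ends of $\gamma|_{[0,s]}$ to $0$ by paths along which the frame is parallel.
Transport around the resulting loop still has the matrix $T(s)$. So the smooth curve $T$ lies in the holonomy group, which is a Lie subgroup,
and $\omega(\dot\gamma(0))=-\dot T(0)$ lies in its Lie algebra. $\Box$

\medskip
We regard vectors $y,z\in\Real^n$ as constant vector fields in the $x$-directions.
We write $f_v=\d f/\d v$ and $u'=\d u/\d t$, and $\grad f$ is the gradient in the variables $x$.

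\begin{lem}\label{form}
The line bundle $\Real\d_v$ is parallel. In the frame $e_1,\dots,e_n$, $\bar q=\d_t-\frac34u$ of the quotient bundle
$T\Real^{n+2}/\Real\d_v$, the induced connection has the form $\omega$ given by
\begin{align}
\omega(\d_v)&=0,\qquad \omega(y)=\tfrac12\big(0,\,0,\,Q_t(y)x-Q_t(x)y\big),\label{o1}\\
\omega(\d_t)&=\big(\tfrac12f_v,\ Q_t(x),\ \tfrac12\grad f+Z\big).\label{o2}
\end{align}
Here the triples act as in \eqref{act} modulo $p$, and $Z$ is an $E$-valued function that vanishes for $x=0$.
\end{lem}

{\it Proof.} We have $\d_yu=\frac23(Q_t(y)x+Q_t(x)y)$. By \eqref{cyc},
$$\langle\d_yu,z\rangle-\langle\d_zu,y\rangle
=\tfrac43\langle Q_t(x)y,z\rangle-\tfrac23\langle Q_t(y)z-Q_t(z)y,x\rangle=2\langle Q_t(x)y,z\rangle .$$
Hence the Euler--Lagrange equations in $v$ and in $x$ of the energy
$\dot v\dot t+\frac12|\dot x|^2+\langle u,\dot x\rangle\dot t+\frac12f\dot t^2$ are
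$$\ddot t=\tfrac12f_v\,\dot t^2,\qquad
\ddot x+2\dot t\,Q_t(x)\dot x+u'\,\dot t^2+u\,\ddot t=\tfrac12\dot t^2\grad f .$$
Substituting the first equation into the second, we read off the Christoffel symbols. Modulo $\d_v$ they are
\begin{gather*}
\nabla\d_v\equiv0,\qquad\nabla_yz\equiv0,\qquad\nabla_y\d_t=\nabla_{\d_t}y\equiv Q_t(x)y,\\
\nabla_{\d_t}\d_t\equiv-\tfrac12f_v\d_t-\tfrac12\grad f+u'+\tfrac12f_vu .
\end{gather*}
So $\Real\d_v$ is parallel, the whole frame is parallel in the direction $\d_v$, and
\begin{align*}
\nabla_y\bar q&\equiv Q_t(x)y-\tfrac34\d_yu=-\tfrac12\big(Q_t(y)x-Q_t(x)y\big),\\
\nabla_{\d_t}\bar q&\equiv-\tfrac12f_v\bar q-\tfrac12\grad f-Z,\qquad\text{where }Z=\tfrac34Q_t(x)u-\tfrac14u'-\tfrac18f_vu .
\end{align*}
Each term of $Z$ lies in $E$ and vanishes for $x=0$. Comparison with \eqref{act} gives \eqref{o1} and \eqref{o2}. $\Box$

\medskip
On the axis $v=0$, $x=0$ we have $f_v=0$ and $\grad f=0$, so $\omega$ vanishes there. By \eqref{o1} it also vanishes on the
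velocity of each segment $s\mapsto(sv,sx,t)$. Thus Lemma \ref{gauge} applies to the quotient bundle. The holonomy algebra of this bundle is the image of
$\hol_0\subset\so(1,n+1)_{\Real p}$ under the faithful action on $\Real^{1,n+1}/\Real p$. Therefore
\begin{center}
{\it $\hol_0$ is generated by the triples \eqref{o1} and \eqref{o2}, taken at all points.}
\end{center}
It remains to identify the algebra that they generate.

\begin{lem}\label{transl}
$E\subset\hol_0$.
\end{lem}

{\it Proof.} Let $W=\hol_0\cap\Real^n$. By \eqref{o1}, $W$ contains all vectors $Q_t(y)z-Q_t(z)y$.
The bracket of \eqref{o2} with $X\in W$ is $\frac12f_vX+Q_t(x)X$, so every $Q_t(x)$ preserves $W$, and hence also $W^\perp\subset\Real^n$.
Let $w\in W^\perp$. Then \eqref{cyc} gives $Q_t(w)=0$, and consequently
$$Q_t(y)w=Q_t(y)w-Q_t(w)y\in W\cap W^\perp=0$$
for all $y$ and $t$. Thus $\h$ annihilates $W^\perp$. This means that $W^\perp\subset E^\perp$, that is, $E\subset W$. $\Box$

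\medskip
The triples \eqref{o1} lie in $E$. Differentiating \eqref{f} along $E^\perp$ and using \eqref{ker}, we see that
$\frac12\grad f-\psi(Q_t(x))-\pi x$ lies in $E$. Also $\frac12f_v=\varepsilon v+\varphi(Q_t(x))$.
So the triple \eqref{o2} differs by an element of $E$ from
\begin{equation}\label{L}
(\varepsilon v,0,0)+\sigma(Q_t(x))+\pi x .
\end{equation}
By Lemma \ref{transl}, $\hol_0$ is therefore generated by $E$ and the elements \eqref{L}.
The three summands of \eqref{L} can be separated: the first depends only on $v$, the second only on $t$ and the $E$-component of $x$,
and the third only on the $E^\perp$-component of $x$. Since $E+\pi(\Real^n)=\Real^m$, it follows that $\hol_0$ is generated by
$$(\varepsilon,0,0),\qquad\sigma(Q_t(x))\quad(t\in\Real,\ x\in\Real^n),\qquad\Real^m .$$
The operators $Q_t(x)$ generate $\h$ and $\sigma$ is a homomorphism, so their images generate $\sigma(\h)$.
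By \eqref{g}, $\hol_0=\g$. $\Box$

\end{document}
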